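\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, mathrsfs}

\title{A direct proof of Pirashvili's vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{Pro}{Proposition}
\newtheorem{Le}[Pro]{Lemma}
\newtheorem{Th}[Pro]{Theorem}
\newtheorem{Co}[Pro]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathsf H}
\newcommand{\HML}{\mathsf{HML}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\Tor}{\mathop{\mathsf{Tor}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sF}{\mathscr F}
\let\bu\bullet

\begin{document}

\begin{abstract}
We give a short proof of Pirashvili's theorem that
$\HH_i(A,\Phi^n(A))=0$ for $i>0$ and $n\geq 1$, where $A$ is any
commutative $\F_p$-algebra and $\Phi^n(A)$ is $A$ with the right action
twisted by $a\mapsto a^{p^n}$. The proof takes place in the Hochschild
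complex of $A$ and exhibits each normalized cycle as an explicit
boundary.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Hochschild homology of a commutative
$\F_p$-algebra $A$ with coefficients twisted by a power of Frobenius.
Pirashvili \cite[Theorem 5]{P} showed that it vanishes in positive
degrees. He first computes it for $\F_p[x]$ and passes to polynomial
algebras by the K\"unneth theorem. He then resolves $A$ by a simplicial
polynomial algebra, applies the Eilenberg--Zilber theorem, compares two
spectral sequences, and concludes with a lemma on simplicial rings.
Totaro \cite[\S 4]{T} used this resolution method for a related
vanishing theorem.

Our proof needs no resolution of $A$, no special cases, no K\"unneth or
Eilenberg--Zilber theorem and no spectral sequence. Let $x$ be a
Hochschild chain of positive degree whose faces are all zero. Rotating
the tensor factors of $x$ changes its homology class only by a sign, and
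because of the twist a full turn takes $x$ to $x^{p^n}$. This power is a
boundary, hence so is $x$.

Both halves of the argument have precedents. The first is a form of the
homotopy formula $bB+Bb=1-T$ of Getzler and Jones
\cite[Theorem 2.3]{GJ}, which Hadfield and Kr\"ahmer \cite[\S 2.2]{HK}
apply to Hochschild homology twisted by an automorphism. The second is a
case of Pirashvili's observation that products of normalized cycles of
the same positive degree are boundaries \cite[Lemma 1]{P}. Closely
related are the discreteness of perfect simplicial rings
\cite[Proposition 11.6]{BS} and the theory of derived rings with
trivialized Frobenius \cite[\S 4.1]{A}. Our contribution is to combine
the two halves in the Hochschild complex of $A$ itself, where both can
be read off from the faces of one chain. None of these results is
assumed below.

In the last section we note that the vanishing of MacLane homology over
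large fields, which is derived from the theorem in \cite{P}, also has a
direct proof.

\section{Cycles whose faces are all zero}

Let $(X_\bu,\partial_\bu,s_\bu)$ be a simplicial abelian group, with
boundary map $b=\sum_j(-1)^j\partial_j$. For $i>0$ put
$$Z_i=\{x\in X_i\mid \partial_0x=\dots=\partial_ix=0\}.$$
The only general fact we need is the following part of the classical
normalization theorem \cite[Theorem 8.3.8]{W}. The usual proof is
included for completeness.

\begin{Le}\label{normal}
Every cycle of degree $i>0$ is homologous to an element of $Z_i$.
\end{Le}

\begin{proof}
Let $0\leq k<i$ and let $x$ be a cycle with $\partial_jx=0$ for all
$j<k$. The simplicial identities give
$$b(s_kx)=-s_k\sum_{j>k}(-1)^j\partial_jx=(-1)^ks_k\partial_kx.$$
So $x$ is homologous to $x-s_k\partial_kx$, which is killed by
$\partial_0,\dots,\partial_k$. Do this for $k=0,\dots,i-1$. The last
face of the resulting element is zero too, since that element is a
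cycle.
\end{proof}

\section{Hochschild homology twisted by Frobenius}

Let $A$ be a commutative $\F_p$-algebra, let $n\geq 1$ and put $q=p^n$.
For an $A$-module $M$, write $\Phi^n(M)$ for the bimodule with the given
left action and the right action $ma=a^qm$. Write $\psi^n(A)$ for the
quotient of $A$ by the ideal generated by all $a^q-a$.

The groups $\HH_\bu(A,\Phi^n(A))$ are the homology of the simplicial
vector space $C_i=A^{\otimes(i+1)}$, with tensor products over $\F_p$
and faces
$$\partial_j(a_0,\dots,a_i)=
\begin{cases}
(a_0a_1^q,a_2,\dots,a_i), & j=0,\\
(a_0,\dots,a_ja_{j+1},\dots,a_i), & 0<j<i,\\
(a_ia_0,a_1,\dots,a_{i-1}), & j=i.
\end{cases}$$
Each $C_i$ is a commutative $\F_p$-algebra under factorwise
multiplication, and the faces are ring homomorphisms.

\begin{Th}[Pirashvili]\label{main}
For every commutative $\F_p$-algebra $A$ and every $n\geq1$,
$$\HH_0(A,\Phi^n(A))\cong\psi^n(A)\qquad\text{and}\qquad
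\HH_i(A,\Phi^n(A))=0\quad\text{for } i>0.$$
\end{Th}

\begin{proof}
The first assertion holds because $b(a_0,a_1)=a_0(a_1^q-a_1)$. Let
$i>0$. By Lemma \ref{normal} it is enough to show that the homology
class $[x]$ of each $x\in Z_i$ is zero. Define linear maps $h$ and
$\tau$ by
\begin{align*}
h(a_0,\dots,a_i)&=(1,a_1,\dots,a_i,a_0),\\
\tau(a_0,\dots,a_i)&=(a_1^q,a_2,\dots,a_i,a_0),
\end{align*}
with $h(a_0)=(1,a_0)$ in degree zero. The formulas for the faces show
that on $C_i$ we have $\partial_0h=\tau$, $\partial_jh=h\partial_j$ for
$1\leq j\leq i$, and $\partial_{i+1}h=\id$. Thus, for $x\in Z_i$,
\begin{equation}\label{faces}
\text{the faces of $h(x)$ are}\quad \tau x,\ 0,\ \dots,\ 0,\ x.
\end{equation}

{\bf Step 1. $[x]=[x^q]$.} By \eqref{faces}, the element
$\partial_j\tau x=\partial_j\partial_0h(x)=\partial_0\partial_{j+1}h(x)$
is zero for $0\leq j\leq i$, so $\tau x\in Z_i$. The alternating sum of
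the faces \eqref{faces} is a boundary, so $[\tau x]=(-1)^i[x]$. Now
$\tau^{i+1}$ sends $(a_0,\dots,a_i)$ to $(a_0^q,\dots,a_i^q)$. Since the
$q$-th power map of $C_i$ is additive, $\tau^{i+1}x=x^q$. Hence
$$[x^q]=(-1)^{i(i+1)}[x]=[x].$$

{\bf Step 2. $[x^q]=0$.} Since $i>0$, the element
$x\otimes1\in C_{i+1}$ has zeroth face $(\partial_0x)\otimes1=0$. Its
last face is $x$. Faces are multiplicative and $q>1$, so by
\eqref{faces} the faces of $h(x)\,(x\otimes1)^{q-1}$ are
$0,\dots,0,x^q$. Therefore $x^q$ is a boundary.
\end{proof}

{\bf Remark}. Adding up the chains used in the two steps gives, for
$x\in Z_i$, the formula
$$x=(-1)^{i+1}\,b\Bigl(h(x)\,(x\otimes1)^{q-1}
+\sum_{k=0}^{i}(-1)^{ik}h(\tau^kx)\Bigr).$$

{\bf Remark}. The same proof gives vanishing in positive degrees when
the twist $a\mapsto a^q$ is replaced by $a\mapsto\theta(a)^p$, where
$\theta$ is any ring endomorphism of $A$. Make this replacement in
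$\partial_0$ and $\tau$. The factorwise action of $\theta$ commutes with
the faces, so $y=\theta^{\otimes(i+1)}x$ lies in $Z_i$. Step 1 now gives
$[x]=[y^p]$, and Step 2, applied to $y$ with exponent $p$, gives
$[y^p]=0$.

\medskip

One passes to arbitrary modules as in \cite[Corollary 6]{P}.

\begin{Co}
For every $A$-module $M$ and $n\geq1$ there are natural isomorphisms
$$\HH_\bu(A,\Phi^n(M))\cong\Tor^A_\bu(\psi^n(A),M),\qquad
\HH^\bu(A,\Phi^n(M))\cong\Ext_A^\bu(\psi^n(A),M).$$
\end{Co}

\begin{proof}
Let $A$ act on $C_\bu$ through the factor $a_0$. Theorem \ref{main} says
that $C_\bu$ is a free resolution of $\psi^n(A)$. The Hochschild chain
complex of $\Phi^n(M)$ is $M\otimes_AC_\bu$. Reversing the order of the
arguments identifies its Hochschild cochain complex with
$\Hom_A(C_\bu,M)$, up to the signs of the differentials.
\end{proof}

\section{MacLane homology and cohomology}

Let $\sF(A)$ be the category of functors from finitely generated free
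$A$-modules to $A$-modules, and let $I\in\sF(A)$ be the inclusion.
MacLane cohomology $\HML^\bu(A,-)$ consists of the right derived
functors of $\Hom_{\sF(A)}(I,-)$ \cite{JP}. MacLane homology
$\HML_\bu(A,-)$ consists of the left derived functors of
$$\HML_0(A,U)=\Bigl(\bigoplus_X\Hom_A(X,U(X))\Bigr)\Big/
\bigl\langle\, U(f)\circ u-u\circ f\,\bigr\rangle,$$
where $f\colon X\to Y$ runs over the maps of finitely generated free
modules and $u$ over $\Hom_A(Y,U(X))$; see \cite{PW}.

The computations of $\HML_\bu(A,-)$ on $\Phi^n(A)$ and on divided powers
in \cite[\S 4]{P} are deduced there from Theorem \ref{main}, and we leave
those deductions unchanged. The final vanishing result
\cite[Corollary 10]{P} can be obtained without them, by the standard
comparison of scalar weights (for finite fields, compare \cite{K}). We
use only that a homogeneous strict polynomial functor $T$ of degree $d$
satisfies $T(\lambda\,\id_X)=\lambda^d\,\id_{T(X)}$ for all scalars
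$\lambda$.

\begin{Pro}
Let $A$ be a commutative algebra over a field $K$ of characteristic $p$,
and let $T$ be a homogeneous strict polynomial functor of degree $d$,
where $1<d<\mathsf{Card}(K)$. Then $\HML_\bu(A,T)$ and $\HML^\bu(A,T)$
are zero.
\end{Pro}

\begin{proof}
The polynomial $t^d-t$ has at most $d$ roots, so there is
$\lambda\in K$ with $\lambda^d\neq\lambda$. For $U\in\sF(A)$, let $c_U$
be the endomorphism of $U$ with components
$U(\lambda\,\id_X)-\lambda\,\id_{U(X)}$. It is natural in $U$. It induces
zero on $\Hom_{\sF(A)}(I,U)$ because $c_I=0$, and zero on $\HML_0(A,U)$
by the defining relation with $f=\lambda\,\id_X$. Applying $c$ termwise
to an injective and to a projective resolution of $T$, we see that $c_T$
induces zero on $\HML^\bu(A,T)$ and on $\HML_\bu(A,T)$. But
$c_T=(\lambda^d-\lambda)\,\id_T$ is an automorphism, so these groups
vanish.
\end{proof}

\end{document}
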